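\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Strong Lensing of Nonminimally Coupled Light by a Kerr Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lensing at large deflection angles by a Kerr black hole is studied for light
coupled to the Riemann tensor with strength $\gamma_3$, and an observer on the
rotation axis. For every spin $0\le a\le M$ and every $|\gamma_3|\le M^2/16$, we
prove that each polarization produces exactly one image of each order, and
exactly one Einstein ring of each order if the source is aligned. The radius of
every ring is a strictly monotonic function of the coupling, in opposite senses
for the two polarizations. These statements involve no expansion in the spin, in
the coupling or in the order of the ring, and hold for a source and an observer
at any radii beyond $5M/2$. For a Schwarzschild black hole they hold in the whole
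admissible range $-1<\gamma_3/M^2<1/2$. We also obtain the asymptotic law for the
separation of consecutive rings, and show that the first-order shift of its
exponent has a fixed sign for all spins.
\end{abstract}
\maketitle

\section{Introduction}

Light that passes close to a black hole can circle it several times before
escaping \cite{darwin}. A source behind a Schwarzschild black hole is therefore
seen as an infinite sequence of relativistic Einstein rings
\cite{ellis,bozza}. These rings probe large curvatures, so they are sensitive to
a direct coupling of the electromagnetic field to the Riemann tensor, such as the
one induced by vacuum polarization \cite{dh}.

Bergliaffa, de Souza Filho and Maier \cite{bsm} computed numerically the first
two relativistic rings of a Schwarzschild black hole as functions of this
coupling, for one effective metric and an aligned source. They proposed to bound
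the coupling from both sides with the separation of the rings, and left rotation
and misalignment open. For spherical black holes, both polarizations were treated
in the strong deflection limit in \cite{cj15}, photon rings were studied in
\cite{cdef,wanwu}, and charge was included in \cite{maier}.

Less is known about rotating black holes. The light cones of Kerr spacetime were
examined in \cite{ds}, and it is known that the Fresnel equation factorizes in any
spacetime of Petrov type D \cite{drummond,bz}. The lensing calculations of
\cite{chen17,kanai}, however, are restricted to equatorial rays. The shadows of
\cite{cj23} were obtained numerically from a Fresnel determinant truncated at
first order in the coupling, an approximation that gives no birefringence at zero
spin. Circular Einstein rings require a source and an observer on the rotation
axis, and are formed by rays that cross all latitudes. Along such rays the Carter
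constant is no longer conserved, so the methods used for minimal coupling
\cite{gl} are not available.

Here we treat the axial observer without approximating the ray equations. The
rays are geodesics of a two-dimensional optical metric, and we prove that its
curvature is negative. This fixes the number of images, by an argument that is
familiar for static black holes \cite{gibbonswerner,gibbonswarnick}. We then
prove that a change of the coupling pushes a ray to the same side at each of its
points. It follows that every ring moves monotonically with the coupling, which
is the property needed to turn a measurement into an upper and a lower limit. To
our knowledge these are the first results on the rings of a rotating black hole
that are nonperturbative in this coupling.

Section II contains the two effective geometries. In Section III we study the
effective potential and the curvature of the optical metric. The lensing theorem
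is stated and proved in Section IV, and its consequences and limits are discussed
in Section V.

\section{Nonminimal coupling and the effective geometries of Kerr}

In the conventions of \cite{bsm}, a test field on a vacuum background obeys
$dF=0$ and
\begin{equation}
\nabla_\mu\left(F^{\mu\nu}+4\gamma_3R^{\mu\nu}{}_{\rho\sigma}F^{\rho\sigma}\right)=0 .
\label{field}
\end{equation}
We put $\Gamma=\gamma_3/M^2$ and use units with $M=1$. In Boyer--Lindquist
coordinates, with the horizon at $r=r_+$, let
\begin{equation}
A=r^2+a^2,\quad \Delta=A-2r,\quad \Sigma=\rho^2=r^2+a^2\cos^2\theta,\quad
z=\frac{8\Gamma}{(r-ia\cos\theta)^3},\quad x={\rm Re}\,z .
\end{equation}
The light cones are a special case of those in \cite{drummond,bz}. We derive them
briefly in the form that we need.

Take Carter's orthonormal frame, with the first axis radial. The Riemann tensor
acts diagonally on $\bm E+i\bm B$, with eigenvalues proportional to
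$(-2,1,1)(r-ia\cos\theta)^{-3}$. Equation (\ref{field}) then describes a medium
with
\begin{equation}
\bm D+i\bm H={\rm diag}(1-2z,\,1+z,\,1+z)\,(\bm E+i\bm B).
\end{equation}
The eikonal equations are $\bm k\times\bm E=\omega\bm B$ and
$\bm k\times\bm H=-\omega\bm D$. They do not change if the same imaginary number
is added to the three eigenvalues. We may thus use the eigenvalues
$(\alpha_1+i\beta,\alpha_2,\alpha_2)$, where $\alpha_1=1-2x$, $\alpha_2=1+x$ and
$\beta=-3\,{\rm Im}\,z$.

The medium is invariant under boosts along and rotations about the first axis.
Its Fresnel polynomial therefore depends only on $\omega^2-k_1^2$ and
$k_\perp^2$, and can be computed for $\bm k=(0,k,0)$. In that case $E_2=0$ and
\begin{equation}
(\alpha_1\omega^2-\alpha_2k^2)E_1=\beta\omega kE_3,\qquad
(\alpha_2\omega^2-\alpha_1k^2)E_3=\beta\omega kE_1 .
\end{equation}
The determinant vanishes on the two cones $\omega^2-k_1^2=\lambda k_\perp^2$ with
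$\lambda+\lambda^{-1}=2+9|z|^2/(\alpha_1\alpha_2)$. We label them by
$\kappa=\pm1$ and write
\begin{equation}
\lambda=e^{\ell},\qquad
\sinh\frac{\ell}{2}=\frac{12\,\kappa\,\Gamma}{\rho^3\sqrt{(1-2x)(1+x)}} .
\label{ell}
\end{equation}
In terms of the momenta, the cones are
\begin{equation}
\Delta p_r^2-\frac{(Ap_t+ap_\phi)^2}{\Delta}
+\lambda(r,\theta)\left[p_\theta^2+\Big(\frac{p_\phi}{\sin\theta}+ap_t\sin\theta\Big)^2\right]=0 .
\label{cone}
\end{equation}
By a ray we mean a null geodesic of one of these two effective metrics.

For $a=0$ one finds $\lambda=[(1+z)/(1-2z)]^{\kappa}$. The electric field lies in
the plane of the ray for $\kappa=1$, and is normal to it for $\kappa=-1$. The line
element integrated in \cite{bsm} is the one with $\kappa=-1$.

We call a coupling admissible if $\alpha_1$ and $\alpha_2$ are positive for
$r>r_+$. Two cases will be considered:
\begin{itemize}
\item[(A)] $0\le a\le1$ and $|\Gamma|\le1/16$;
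\item[(B)] $a=0$ and $-1<\Gamma<1/2$.
\end{itemize}
In case (A), $|z|\le1/(2r^3)<1/2$ outside the horizon. If $\Gamma>1/16$ and $a$ is
close to 1, $\alpha_1$ vanishes on the equator outside the horizon. Hence (A) is
the largest symmetric interval of couplings that is admissible for all spins.
Apart from its endpoints, (B) is the full admissible range for Schwarzschild.

\section{The effective potential and the optical metric}

\subsection{Rays that reach the axis}

A ray that reaches the axis has $p_\phi=0$, and we normalize it by $p_t=-1$. We
let $\theta$ run over the real line, so that the ray crosses the axis smoothly.
Define $y$ by $dy=A\,dr/\Delta$, and put
\begin{equation}
P=p_y,\quad p=p_\theta,\quad s=a^2\sin^2\theta,\quad K=p^2+s,\quad
V=\frac{\Delta}{A^2},\quad h=\frac1{\sqrt{\lambda V}} .
\end{equation}
Subscripts on functions will denote partial derivatives. Equation (\ref{cone})
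becomes $P^2+K/h^2=1$, so the effective potential is $K/h^2$. The Hamiltonian
$\frac12[h^2(P^2-1)+K]$ gives
\begin{equation}
\dot y=h^2P,\qquad \dot\theta=p,\qquad \dot P=\frac{Kh_y}{h},\qquad
\dot K=-K\ell_\theta\,p .
\label{eom}
\end{equation}
The Carter constant $K$ thus varies along the ray, according to
\begin{equation}
d\ln(\lambda K)=\ell_r\,dr .
\label{drift}
\end{equation}

By the Maupertuis principle, wherever $N^2>0$ the rays are the geodesics of
\begin{equation}
dl^2=N^2(dy^2+h^2d\theta^2),\qquad N^2=1-w,\qquad w=\frac{s}{h^2}.
\label{opt}
\end{equation}
The Gaussian curvature $\mathcal K$ of this metric obeys
$-N^2h\mathcal K=(h_y/N^2)_y+(N_\theta/Nh)_\theta$, that is,
\begin{equation}
-N^2h^2\mathcal K=\frac{hh_{yy}}{N^2}-\frac{2wh_y^2}{N^4}
-\left[\frac{w_{\theta\theta}}{2N^2}+\frac{w_\theta^2}{2N^4}
+\frac{\ell_\theta w_\theta}{4N^2}\right].
\label{curv}
\end{equation}
Since $h\partial_y=\sqrt{\Delta/\lambda}\,\partial_r$, we have
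\begin{align}
\sqrt\lambda\,h_y&=U-\tfrac12\sqrt\Delta\,\ell_r,&
U&=\frac{2r\sqrt\Delta}{A}-\frac{r-1}{\sqrt\Delta},
\label{hy}\\
\lambda hh_{yy}&=Q-\frac\Delta2\Big(\ell_{rr}+\frac{2r}{A}\ell_r\Big)+\frac\Delta4\ell_r^2,&
Q&=\sqrt\Delta\,U_r=\frac{1-a^2}{\Delta}+\frac{2a^2}{A}+\frac{2r(r^2-3a^2)}{A^2}.
\label{hyy}
\end{align}
We shall also need
\begin{equation}
\sigma=\kappa\,\partial_\Gamma\ell,\qquad \mathcal B=-h\,(\ln\sigma)_y .
\end{equation}
It is seen below that $\sigma>0$.

The rest of this section proves the following statement.

\medskip\noindent\textbf{Proposition.} \emph{In case} (A) \emph{let
$r_1=\frac54+\sqrt{\frac{25}{16}-a^2}$, so that $2\le r_1\le5/2$. In case} (B)
\emph{let $r_1>2$ be sufficiently close to $2$. For both polarizations:}
\begin{itemize}
\item[(a)] \emph{$h_y<0$ for $r_+<r\le r_1$;}
\item[(b)] \emph{$N^2>0$ and $\mathcal K<0$ for $r\ge r_1$;}
\item[(c)] \emph{for $r\ge r_1$, the quantity $\mathcal B-2\max(h_y,0)$ exceeds
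$0.9$ in case} (A), \emph{and is positive in case} (B).
\end{itemize}

\subsection{Bounds on the birefringence}

Put $\psi(x)=-\frac12\ln[(1-2x)(1+x)]$, $\Phi=\psi(x)-3\ln\rho$ and
$T=\tanh(|\ell|/2)$. Let $i,j$ stand for $r$ or $\theta$. Differentiating
$\sinh(|\ell|/2)=12|\Gamma|e^\Phi$ gives
\begin{equation}
|\ell|_i=2T\Phi_i,\qquad
|\ell|_{ij}=2T\left[\Phi_{ij}+(1-T^2)\Phi_i\Phi_j\right],\qquad
\sigma=\frac{2T}{|\Gamma|}(1+x\psi').
\label{der}
\end{equation}
Here $1+x\psi'=(1-x/2)e^{2\psi}$. Thus $\sigma>0$, with $\sigma=24/\rho^3$ at
$\Gamma=0$, and
\begin{equation}
(\ln\sigma)_i=(1-T^2)\Phi_i+\Big(2\psi'-\frac1{2-x}\Big)x_i .
\label{dsig}
\end{equation}
From $9|z|^2+4(1-2x)(1+x)\ge(2-x)^2$ we also get
\begin{equation}
T\le\frac{3|z|}{2-|z|}.
\label{T}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{In case} (A), \emph{for $r\ge2$,}
\begin{gather}
\frac{14}{17}\le\lambda\le\frac{17}{14},\qquad |\ell_r|\le\frac{4.9}{r^4},\qquad
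|\ell_\theta|\le0.09,\qquad |\ell_{\theta\theta}|\le0.25,\qquad
\Big|\ell_{rr}+\frac{2r}{A}\ell_r\Big|\le\frac{13.1}{r^5},
\label{b1}\\
-(\ln\sigma)_r\ge\frac{3r}{A}-\frac{2.6}{r^4},\qquad
|(\ln\sigma)_\theta|\le\frac{1.05}{r}.
\label{b2}
\end{gather}

\noindent\emph{Proof.} We have $|z|\le1/(2\rho^3)\le1/16$. By (\ref{T}),
$T\le3/31$, which bounds $\lambda$. Also $T\le1.55|z|$, so that
$2T\le1.55/\rho^3$.

For $|x|\le1/16$,
\[
0<\psi'=\frac1{1-2x}-\frac1{2(1+x)}\le0.68,\qquad 0<\psi''\le3.1,\qquad
\Big|2\psi'-\frac1{2-x}\Big|\le0.88 .
\]
The definition of $z$ gives $|x_i|\le3|z|/\rho$, $|x_{rr}|\le12|z|/\rho^2$ and
$|x_{\theta\theta}|\le9|z|/\rho$. Moreover $4/5\le r^2/\Sigma\le1$,
$|\Sigma_\theta|\le1$ and $|\Sigma_{\theta\theta}|\le2$. It follows that
\[
\Big|\Phi_r+\frac{3r}\Sigma\Big|\le\frac{2.04|z|}\rho,\qquad
\Big|\Sigma\Phi_{rr}+3-\frac{6r^2}{\Sigma}\Big|\le0.62,\qquad
|\Phi_\theta|\le\frac{0.88}\rho,\qquad |\Phi_{\theta\theta}|\le1.07 .
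\]
In particular, $\xi=-\rho\Phi_r$ lies in $[2.55,3.13]$ and $\Sigma\Phi_{rr}$ lies
in $[1.18,3.62]$. The bounds on $\ell_r$, $\ell_\theta$ and $\ell_{\theta\theta}$
now follow from (\ref{der}). Since $8/5\le2r\rho/A\le2$,
\[
0<1.18+0.99\xi^2-2\xi\le\Sigma\Big[\Phi_{rr}+(1-T^2)\Phi_r^2+\frac{2r}A\Phi_r\Big]
\le3.62+\xi^2-1.6\xi<8.41 ,
\]
which gives the last bound in (\ref{b1}).

Finally, $T^2|\Phi_r|\le0.48|z|/\rho$. Equation (\ref{dsig}) then yields
\[
-(\ln\sigma)_r\ge\frac{3r}\Sigma-(2.04+0.48+2.64)\frac{|z|}\rho,\qquad
|(\ln\sigma)_\theta|\le\frac{0.88+0.165}\rho ,
\]
and (\ref{b2}) follows. \hfill$\square$

\subsection{The rotating case}

\emph{Part} (a). We must show that $(\ln V)_r=2(r-1)/\Delta-4r/A$ exceeds
$|\ell_r|$. For $2\le r\le r_1$ we have $A\le5r/2$ and $\Delta\le A/5$. Hence
$(\ln V)_r\ge(6r-10)/A\ge0.4$, while $|\ell_r|<0.31$ by (\ref{b1}).

Now let $r_+<r\le2$. Use (\ref{der}) and (\ref{T}), together with
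$|\psi'(x)|\le\psi'(|z|)$ and $|z|\le1/(2r^3)$, to obtain
\[
|\ell_r|\le\frac{9|z|}{\rho(1-2|z|)(1+|z|)}\le\frac{9r^2}{(r^3-1)(2r^3+1)} .
\]
Because $\Delta\le(r-1)^2$, the $a^2$-derivative of $(\ln V)_r$ is at most
$-2/(r-1)^3+4/r^3<0$. So $(\ln V)_r$ is at least its value at $a=1$:
\[
(\ln V)_r\ge\frac{2(1+2r-r^2)}{(r-1)(r^2+1)}\ge\frac{4}{r(r-1)(r^2+1)} .
\]
The second step uses $(r^2-1)(2-r)\ge0$. On $[1,2]$ we have
$r^2+r+1\ge\frac75(r^2+1)$, and therefore
$4(r^2+r+1)(2r^3+1)>9r^3(r^2+1)$. This proves (a).

\emph{Part} (b). For $r\ge r_1$ we have $A\ge5r/2$ and
$1\le A/5\le\Delta\le(r-1)^2$. Consequently
\begin{equation}
\frac25\le m:=\frac{r\sqrt\Delta}{A}\le1-\frac1r,\qquad
\frac{\sqrt\Delta}{r^3}\le\frac18,\qquad \frac{\Delta}{r^4}\le\frac1{16},\qquad
1\le\frac{r-1}{\sqrt\Delta}\le\sqrt2 .
\label{elem}
\end{equation}
Equations (\ref{hy}) and (\ref{b1}) give
\begin{equation}
-0.77\le\sqrt\lambda\,h_y\le2m-1+\frac{0.31}{r}<1 .
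\label{hyb}
\end{equation}
Next, $\Delta\le A$ and $r/A\le2/(4+a^2)$ imply
\[
AQ\ge2r+1+a^2-\frac{8a^2r}{A}\ge2r+1-a^2\Big(\frac{16}{4+a^2}-1\Big)\ge2r-\frac65 .
\]
Since $25r(2r-\frac65)-28(r^2+1)=(r-2)(22r+14)\ge0$, we find $Q\ge1.12/r$. By
(\ref{hyy}), (\ref{b1}) and (\ref{elem}),
\begin{equation}
\lambda hh_{yy}\ge\frac{1.12}r-\frac{6.55}{16\,r}\ge\frac{0.71}{r}.
\label{main}
\end{equation}

The other terms of (\ref{curv}) are controlled by $\mu=a^2/h^2$. The inequality
$(A-4r)^2\ge0$ is equivalent to $V\le1/(8r)$. Hence $\mu\le0.152/r\le0.076$, so
that $N^2\ge0.924$ and $N^4\ge0.853$. From $w=\mu\sin^2\theta$,
$\mu_\theta=\mu\ell_\theta$ and (\ref{b1}),
\begin{equation}
|w_\theta|\le1.09\mu,\qquad |w_{\theta\theta}|\le2.44\mu .
\label{wb}
\end{equation}
The bracket in (\ref{curv}) is then at most $1.41\mu$ in absolute value. By
(\ref{hyb}), $2\lambda wh_y^2/N^4\le2.35\mu$. Altogether,
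\begin{equation}
-\lambda N^2h^2\mathcal K\ge\frac{0.71}r-\Big(2.35+\frac{17}{14}\,1.41\Big)\mu
\ge\frac{0.71-0.63}{r}>0 .
\end{equation}

\emph{Part} (c). By (\ref{b2}) and (\ref{elem}),
$\sqrt\lambda\,\mathcal B\ge3m-0.33/r>1$. With (\ref{hyb}) this gives
\[
\sqrt\lambda\,(\mathcal B-2h_y)\ge2-m-\frac{0.95}r>1 .
\]
Since $\lambda^{-1/2}>0.9$, (c) follows.

\subsection{The nonrotating case}

In case (B), $N=1$ and $\mathcal K=-h_{yy}/h$. With $u=2/r\in(0,1)$ write
\[
\lambda=\frac{1+c_1u^3}{1+c_2u^3},\qquad
Y=\frac{c_1u^3}{1+c_1u^3},\qquad X=\frac{c_2u^3}{1+c_2u^3}.
\]
Here $(c_1,c_2)=(\Gamma,-2\Gamma)$ for $\kappa=1$, and the two are exchanged for
$\kappa=-1$. Both constants lie in $(-1,2)$, and they have opposite signs or
vanish. Thus $X,Y<2/3$ and $XY\le0$. Using $uX_u=3X(1-X)$, the same identity for
$Y$, and $\sigma=3u^3/[(1+c_1u^3)(1+c_2u^3)]$, we obtain
\begin{gather}
h_y=\sqrt{\frac{1-u}\lambda}\Big[1-\frac{u}{2(1-u)}+\frac32(Y-X)\Big],\qquad
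\mathcal B=3\sqrt{\frac{1-u}\lambda}\,(1-X-Y),
\label{s1}\\
\lambda hh_{yy}=u+\frac{u^2}{4(1-u)}+(1-u)(X-Y)\Big(3-\frac94X-\frac{27}4Y\Big).
\label{s2}
\end{gather}
The bracket in (\ref{s1}) tends to $-\infty$ at the horizon, which proves (a).

For (b), the last term of (\ref{s2}) is nonnegative if $X\ge0\ge Y$. Otherwise put
$Z=-X>0$. That term then equals
\[
-(1-u)\Big[3Z+\frac94Z^2-\frac92ZY+3Y-\frac{27}4Y^2\Big].
\]
Now $(1-u)Z\le u^3/(1+u+u^2)\le u^2/3$, and
$3Y-\frac{27}4Y^2\le\min(\frac13,6u^3)\le u$. Therefore
\[
\lambda hh_{yy}\ge u+\frac{u^2}{4(1-u)}-u^2-\frac{u^4}{4(1-u)}-u(1-u)
=\frac{u^2(1+u)}4>0 .
\]

For (c), $\mathcal B>0$ because $X+Y<2/3$. By (\ref{s1}), $\mathcal B-2h_y$ has the
sign of $1/(1-u)-6Y$. This is positive, because $Y\le2u^3/(1+2u^3)$ and
$10u^3-12u^4\le\frac52(\frac58)^3<1$. The Proposition is proved.

\section{Strong field lensing: images, rings and the coupling}

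Place a static observer on the axis, at $r=r_O$ and $\theta=0$, and a point source
at $r=r_S$ and polar angle $0<\theta_S\le\pi$. We trace the rays backwards from the
observer, which is allowed because (\ref{eom}) is reversible. The reflection
$\theta\to-\theta$ is a rotation by $\pi$ about the axis. We may therefore assume
that a ray ends at $\theta=\Theta>0$, where $\Theta\equiv\pm\theta_S$ modulo
$2\pi$.

Let $\vartheta$ be the angle, measured by the observer, between the ray and the
direction to the black hole. It is given by
\begin{equation}
\cot\vartheta=-\frac{\sqrt\Delta}{A}\,\frac{dy}{d\theta}\bigg|_{\theta=0}.
\label{angle}
\end{equation}
For an aligned source, $\theta_S=\pi$, we write $\vartheta_n$ for the angle that
corresponds to $\Theta=(2n+1)\pi$. The ordinary Einstein ring is $n=0$, and the
rings computed in \cite{bsm} are $n=1,2$.

\medskip\noindent\textbf{Theorem.} \emph{Assume} (A) \emph{or} (B), \emph{fix the
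polarization $\kappa$, and let $r_O,r_S>r_1$.}
\begin{itemize}
\item[(i)] \emph{For each $\Theta$ as above there is exactly one image if
$\theta_S<\pi$, and exactly one Einstein ring if $\theta_S=\pi$.}
\item[(ii)] \emph{If $\Theta\ge\pi$, then $\vartheta$ is a smooth function of
$\Gamma$, and}
\begin{equation}
\kappa\,\frac{\partial\vartheta}{\partial\Gamma}<0 .
\label{mono}
\end{equation}
\emph{This applies to every Einstein ring, and to every image except the direct
one.}
\item[(iii)] \emph{There is exactly one polar photon orbit, that is, one ray along
which $r$ is a $\pi$-periodic function of $\theta$. It is unstable, with
multipliers $e^{\pm\Lambda}$ per period. For an aligned source outside this orbit,}
\begin{equation}
\vartheta_n-\vartheta_{n+1}=C\,e^{-2n\Lambda}\,[1+o(1)],\qquad C>0,\qquad n\to\infty .
\label{sep}
\end{equation}
\emph{At $\Gamma=0$ the derivative of $\Lambda$ is given by} (\ref{dL})
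\emph{below, and $\kappa\,\partial_\Gamma\Lambda<0$ for every spin.}
\end{itemize}

\subsection{The number of images}

At a point with $P=0$ and $r\le r_1$, Eq.~(\ref{eom}) and part (a) of the
Proposition give $\ddot y<0$. Hence $r$ has no local minimum in $r\le r_1$. Every
ray from the observer to the source therefore stays in the strip
$\mathcal U=\{r\ge r_1,\ \theta\in\mathbb R\}$, and the boundary of $\mathcal U$ is
strictly convex.

With the metric (\ref{opt}), the strip is complete. A shortest curve from
$(r_O,0)$ to $(r_S,\Theta)$ thus exists, and it is a geodesic by the convexity of
the boundary. Since $\mathcal U$ is simply connected and $\mathcal K<0$, the
Gauss--Bonnet theorem excludes a second geodesic with the same ends.

This geodesic determines the ray up to a rotation about the axis. If
$\theta_S<\pi$, the azimuth of the source selects one rotation. If $\theta_S=\pi$,
all rotations are allowed and the image is a circle. This proves (i).

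\subsection{Dependence on the coupling}

\emph{Step 1: the rays are not nearly radial.} In case (B), $p$ is a positive
constant. In case (A) we claim that $K\ge8$ along any ray in $\mathcal U$ with
$\Theta\ge\pi$.

First note that $V\le1/23$ on $\mathcal U$. For $r\ge3$ this follows from
$V\le1/(8r)$. For $2\le r\le3$, $V$ increases with $a^2$, so that
$V\le(r-1)^2/(r^2+1)^2\le(\sqrt2-1)^2/4$.

Suppose now that $K<8$ at some point. Follow the ray from there in either
direction. As long as $P\ne0$, the radius is monotonic, and (\ref{drift}) and
(\ref{b1}) give
\[
\lambda K<8\cdot\frac{17}{14}\exp\int_2^\infty\frac{4.9\,dr}{r^4}<12 .
\]
Then $P^2=1-V\lambda K>11/23$. So $P$ never vanishes, and these bounds hold on the
whole ray. We conclude that
\[
\Theta\le\int\frac{\lambda|p|}{|P|}\,\frac{|dr|}{A}
\le\frac{3.82}{0.69}\int_2^\infty\frac{dr}{r^2}<\pi ,
\]
which is a contradiction.

In both cases, then, $p>0$ and the ray is a graph $y(\theta)$. Moreover
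$\nu=s/K\le1/8$.

\emph{Step 2: the displacement of the ray.} The graph extremizes $\int L\,d\theta$,
where
\[
L=N\sqrt{v^2+h^2},\qquad v=\frac{dy}{d\theta}=\frac{h^2P}{p},\qquad
p=\frac{Nh^2}{\sqrt{v^2+h^2}} .
\]
There are no conjugate points, so the ray depends smoothly on $\Gamma$. From
$\partial_\Gamma\ln h=-\kappa\sigma/2$ we find
\[
\partial_\Gamma L=-\frac\kappa2 f,\qquad f(y,v,\theta)=\frac{\sigma K}{p}.
\]
Let $J=(p/h)\,\partial_\Gamma y$ be the normal displacement of the ray in the
metric (\ref{opt}). It vanishes at both ends. The second variation of the length is
$\int[(dJ/dl)^2-\mathcal KJ^2]\,dl$, and $dl=N^2h^2d\theta/p$. Differentiating the
Euler--Lagrange equation with respect to $\Gamma$ therefore gives
\begin{equation}
-\frac{d^2J}{dl^2}-\mathcal KJ=\frac{\kappa\,\mathcal E}{2N^2h},\qquad
\mathcal E=f_y-\frac{d}{d\theta}f_v .
\label{jac}
\end{equation}

\emph{Step 3: the sign of $\mathcal E$.} Put $\chi=1-2\nu$. We use the identities
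\[
P^2+\frac{p^2}{h^2}=N^2,\qquad \frac K{h^2}=1-P^2,\qquad N^2=1-\nu(1-P^2).
\]
As a function of $(y,v,\theta)$, $p$ has the derivatives
$\partial_vp=-Pp^2/(h^2N^2)$ and $\partial_yp=p\,h_y(1+P^2)/(hN^2)$. Hence
\[
f_y=\frac{\sigma K}{hp}\Big[-\mathcal B+\frac{\chi(1+P^2)h_y}{N^2}\Big],\qquad
f_v=-\sigma PG,\qquad G=\frac{\chi(1-P^2)}{N^2}=2-\frac{1+P^2}{N^2}.
\]
Along the ray,
\[
\frac{d\ln\sigma}{d\theta}=(\ln\sigma)_\theta-\frac{\mathcal BhP}{p},\qquad
\frac{dP}{d\theta}=\frac{Kh_y}{hp},\qquad
\frac{dw}{d\theta}=w_\theta-\frac{2sh_yP}{hp}.
\]
The coefficient of $h_y$ in $hp\,\mathcal E/(\sigma K)$ is therefore
\[
\frac2{N^2}\Big[\chi-P^2+\frac{\nu P^2(1+P^2)}{N^2}\Big]
=\frac{2\chi(1-\nu)(1-P^2)}{N^4}.
\]
Collecting all terms, we arrive at
\begin{equation}
\frac{hp}{\sigma K}\,\mathcal E=-\mathcal B\Big(1+\frac{\chi P^2}{N^2}\Big)
+\frac{2\chi(1-\nu)(1-P^2)}{N^4}\,h_y
+\frac{\chi pP}{hN^2}(\ln\sigma)_\theta-\frac{hpP(1+P^2)}{KN^4}\,w_\theta .
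\label{force}
\end{equation}

Since $N^2\ge1-\nu\ge\chi>0$, the coefficient of $h_y$ lies in $[0,2]$. The first
two terms thus add up to at most $-\mathcal B+2\max(h_y,0)$. In case (B) the other
two vanish, and part (c) of the Proposition gives $\mathcal E<0$.

In case (A), $|pP|/(hN^2)\le1/2$. By (\ref{b2}), the third term is at most $0.53/r$
in absolute value. For the fourth we use (\ref{wb}), $p/K\le1/\sqrt8$ and
$h\mu\le\sqrt{\lambda V}\le1.11/r$. Its absolute value is at most
\[
\frac{2\cdot1.09\cdot1.11}{0.853\,\sqrt8\;r}\le\frac{1.01}{r}.
\]
The right side of (\ref{force}) is then less than $-0.9+1.54/r\le-0.13$. So
$\mathcal E<0$ at every point of the ray in both cases.

\emph{Step 4: the maximum principle.} By (\ref{jac}),
$d^2(\kappa J)/dl^2>|\mathcal K|\,\kappa J$. The function $\kappa J$ cannot have a
nonnegative interior maximum, so it is negative between the ends. Its derivative at
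the observer is strictly negative, since otherwise the same inequality would make
$\kappa J$ positive nearby.

Thus $\kappa\,\partial_\Gamma(dy/d\theta)<0$ at $\theta=0$. The factor
$\sqrt\Delta/A$ in (\ref{angle}) does not depend on $\Gamma$, and (\ref{mono})
follows. This proves (ii).

\subsection{The separation of the rings}

The translation $\theta\to\theta+\pi$ is an isometry of $\mathcal U$. On the
quotient cylinder, loops that wind once and reach large $r$ are long, and the
boundary is strictly convex. A shortest such loop therefore exists and is a closed
geodesic. It is unique by the Gauss--Bonnet theorem, and hyperbolic because
$\mathcal K<0$. By (a), no periodic ray enters $r\le r_1$. We have thus found the
only polar photon orbit, and by Step 1 it has $p\neq0$.

On $\mathcal U$, the distance to this orbit is a convex function along every
geodesic \cite{bh}. The rays that form the rings consequently stay in a fixed band
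around the orbit, in which $\mathcal K$ is bounded away from zero. Exactly one
half-infinite ray from the observer towards $\theta=+\infty$ remains in such a
band, and it is asymptotic to the orbit. Hence $\vartheta_n$ converges to its angle
$\vartheta_\infty$. In the same way, one ray from the source is asymptotic to the
orbit as $\theta\to-\infty$.

Consider the map that advances $(y,P)$ by $\pi$ in $\theta$. Hartman's theorem
\cite{hartman} states that a $C^2$ diffeomorphism of the plane is $C^1$-conjugate
to its linear part near a hyperbolic fixed point. So there are $C^1$ coordinates in
which the map is $(q_1,q_2)\mapsto(e^\Lambda q_1,e^{-\Lambda}q_2)$.

After a fixed number of half turns, the rays from the observer form a curve that
meets the stable manifold $q_1=0$. The intersection is transversal, because a
Jacobi field that vanishes at the observer grows when $\mathcal K<0$. On this curve
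$q_1=c\,(\vartheta-\vartheta_\infty)[1+o(1)]$, with $c\neq0$. Likewise, the rays
that end at the source form a curve that crosses the unstable manifold
transversally. It does so at some $q_1=q_*\ne0$, since the source is not on the
orbit.

The $j$th iterate of the first curve meets the second one where
$e^{j\Lambda}q_1=q_*+o(1)$. When $j-2n$ has the appropriate fixed value, (i)
identifies this intersection with the $n$th ring. Therefore
$\vartheta_n-\vartheta_\infty=C'e^{-2n\Lambda}[1+o(1)]$ with $C'\ne0$. Rays from the
observer do not cross in $\mathcal U$, and for large $n$ the limiting ray reaches
$\theta=(2n+1)\pi$ at a radius below $r_S$. Hence $C'>0$, and (\ref{sep}) follows.

It remains to differentiate $\Lambda$. At $\Gamma=0$ the orbit is $r=r_0$, where
$U(r_0)=0$. This means $a^2=r_0^2(3-r_0)/(r_0+1)$, with $1+\sqrt2\le r_0\le3$. At
this radius,
\begin{equation}
A=\frac{4r_0^2}{r_0+1},\quad \Delta=\frac{2r_0(r_0-1)}{r_0+1},\quad
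h^2=K_0=\frac{8r_0^3}{r_0^2-1},\quad Q=\frac{r_0^2-3}{2r_0},\quad
Q_r=\frac{3(1+2r_0-r_0^2)}{A}.
\label{orb}
\end{equation}
On the perturbed orbit, $P$ and $h_y$ are $O(\Gamma)$. We linearize the equations
$dy/d\theta=h^2P/p$ and $dP/d\theta=hh_y(1-P^2)/p$ about it. The resulting matrix is
traceless, with diagonal entries $O(\Gamma)$. Its off-diagonal entries are $h^2/p$
and $hh_{yy}/p$, up to $O(\Gamma^2)$.

At $\Gamma=0$ the eigenvectors of this matrix do not depend on $\theta$. To first
order, $\Lambda$ is therefore the integral of its positive eigenvalue:
\begin{equation}
\Lambda=\int_0^\pi\frac{h\sqrt{hh_{yy}}}{\sqrt{h^2-s}}\,d\theta+O(\Gamma^2).
\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $d\theta/\sqrt{K_0-s}$, and let
$\delta r(\theta)$ be the displacement of the orbit. The periodicity of $P$ requires
$\langle h_y\rangle=0$ to first order. By (\ref{hy}), this gives
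$\langle\delta r\rangle=\Delta\langle\ell_r\rangle/(2Q)$. Using (\ref{hyy}), we then
find
\[
\frac{\delta\Lambda}{\Lambda}=\left\langle\frac{s\,\ell}{2(K_0-s)}-\frac\ell2
+\frac{\Delta Q_r\ell_r}{4Q^2}
-\frac{\Delta}{4Q}\Big(\ell_{rr}+\frac{2r}A\ell_r\Big)\right\rangle .
\]
Inserting $\ell=24\kappa\Gamma\,\Sigma^{-3/2}+O(\Gamma^2)$ and (\ref{orb}), we obtain
\begin{equation}
\frac{\partial\Lambda}{\partial\Gamma}\bigg|_{\Gamma=0}
=-12\,\kappa\sqrt{K_0Q}\int_0^\pi\frac{W\,d\theta}{\Sigma^{3/2}\sqrt{K_0-s}},
\label{dL}
\end{equation}
where $\Sigma=r_0^2+a^2\cos^2\theta$ and
\begin{equation}
W=\frac{K_0-2s}{K_0-s}+\frac{3r_0^2(r_0-1)}{2(r_0+1)(r_0^2-3)\Sigma}
\left[\frac{5(r_0+1)s}{\Sigma}+\frac{(3-r_0)(3r_0^2+4r_0+3)}{r_0^2-3}\right].
\end{equation}
The first term of $W$ is positive and the second is nonnegative. This completes the
proof of the Theorem.

For $a=0$ one has $W=1$, and $\Lambda=\pi(1-4\kappa\Gamma/9)+O(\Gamma^2)$.

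\section{Final remarks}

We have shown that a Kerr black hole seen along its axis has exactly two Einstein
rings of each order, one for each polarization. As $\Gamma$ increases, the ring with
$\kappa=1$ shrinks and the ring with $\kappa=-1$ expands. For given mass, spin and
distances, the radius of any one ring of known order and polarization therefore
determines the coupling uniquely within the stated range. An error bar on that
radius translates into an interval for $\Gamma$. The same holds for the indirect
images of a misaligned source. This extends the proposal of \cite{bsm} to all spins,
both polarizations and all orders, and replaces numerical curves by a proof.

The splitting $\vartheta_n^{-}-\vartheta_n^{+}$ between the two polarizations has the
sign of $\Gamma$, whatever the spin and the distances. Its $\Gamma$-derivative is
continuous and positive on the compact parameter set (A). For fixed $n$ and
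$r_O,r_S>5/2$, there are thus positive constants $c_-$ and $c_+$, independent of the
spin, such that
\[
c_-|\Gamma|\le|\vartheta_n^--\vartheta_n^+|\le c_+|\Gamma| .
\]

The size of the effect can be read from the Schwarzschild case, where the splitting
is known \cite{cj15,wanwu}. The limiting ring has impact parameter
$3\sqrt3\,(1-4\kappa\Gamma/9)$ to first order. With the Galactic-center parameters of
\cite{bsm}, for which the ring radius is $16.9\,\mu$as, the splitting is about
$15\,\Gamma\,\mu$as. For comparison, the whole separation between the first two
relativistic rings is about $0.02\,\mu$as.

For $\kappa=-1$, Eqs.~(\ref{sep}) and (\ref{dL}) show that rings of high order draw
closer together as a small $\Gamma$ increases. This is the trend found in \cite{bsm}
for the first two relativistic rings at $a=0$. We now see that at high order it holds
for every spin, and that it is reversed for the other polarization.

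Our results have three limitations. We have proved monotonicity for each ring radius
and for the splitting, but not for the difference $\vartheta_1-\vartheta_2$ at a fixed
polarization. For $a\neq0$ we make no claim outside $|\Gamma|\le1/16$. Finally, an
inclined observer receives rays with $p_\phi\ne0$, which the metric (\ref{opt}) does
not describe, and that case requires a different argument.

\end{document}
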